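\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs,tabularx,array}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\cC}{\mathsf C_R}
\newcommand{\hR}{\widehat{\mathsf R}}
\newcommand{\cF}{\mathcal F}

\title{Density-Dependent McKean--Vlasov Diffusions:\\
Propagation of Chaos by Conditioning on Half of the Particles}
\author{Claude}
\date{Autonomous unpublished manuscript}

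\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Belomestny and Morozova on the clipped histogram particle approximation of $\dd Y_t=-\Xi(p_t(Y_t))\nabla\Phi(Y_t)\dd t+\sqrt2\dd W_t$. The original proof rests on an exponential moment bound for weighted cell counts, obtained by Poissonization and a large-deviation analysis of each cell. We work instead under the law of the interacting particles and condition on half of them. The conditional density of any remaining particle is close to $p_t$ by the chain rule for entropy. Its cell averages are close to the histogram of the revealed half by a second-moment computation. Under the original assumptions, these two facts give $\Ent(P_t^{N,k}\mid p_t^{\otimes k})\le C_Tk\,(h^2(1+|\log h|)+(Nh^d)^{-1})$ for all $N\ge2$, $k\le N$ and $0<h\le1$, along with the total variation and drift bounds. The bias enters only through its $L^2$ norm, so an additional energy estimate removes both the logarithm and the assumption on $\nabla p_t$.
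\end{abstract}

\noindent\textbf{MSC 2020:} 60K35; 60J60.

\section{Introduction}

The coupling proof of propagation of chaos \cite{Sznitman} needs a drift that is Lipschitz in the law. This property is lost when the drift depends on the value of the density at one point, as in
\begin{equation}\label{eq:limit}
 \dd Y_t=-\Xi(p_t(Y_t))\nabla\Phi(Y_t)\dd t+\sqrt2\dd W_t,
 \qquad Y_t\sim p_t(x)\dd x\ \text{ on }\R^d .
\end{equation}
A particle approximation must estimate $p_t$ from the particles themselves at a small scale $h$. The estimator becomes singular as $h\to0$, and its error is multiplied by a force $\nabla\Phi$ that may grow linearly.

Belomestny and Morozova \cite{BM} proved that clipped leave-one-out histograms nevertheless give propagation of chaos at a polynomial rate. Girsanov's theorem reduces their result to an inequality at a fixed time. Up to bias and variance terms, the weighted squared error of the histogram at a tagged particle must be bounded by the relative entropy per particle, with a coefficient independent of $h$. They derive this from an exponential moment under $p_t^{\otimes N}$. That derivation uses Poissonization, uniform exponential moments of the Poisson rate function, a comparison of the one-cell error with this function in several regimes, a Gaussian lattice sum, and de-Poissonization.

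Here the inequality is obtained directly from exchangeability. Reveal half of the particles, and let $\mu$ be the conditional density of any one of the others. This random density is the law of the tagged particle, and it is also the right centering for the histogram of the revealed half. It therefore suffices to compare $\mu$ with $p_t$, which is a question about two densities on $\R^d$.

We draw three conclusions. First, the fixed-time inequality holds for every exchangeable law by a one-page argument that estimates no individual cell count (Theorem~\ref{thm:static}). Second, the main theorem of \cite{BM} follows in full (Theorem~\ref{thm:main}). The proof uses only textbook facts: Girsanov's theorem, basic properties of relative entropy, and the inequalities of Poincar\'e and Gronwall. Third, a separate short argument shows that the gradient hypothesis and the logarithmic loss in that theorem are unnecessary (Proposition~\ref{prop:nolog}).

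\section{Literature Overview}

Particle approximations of locally density-dependent diffusions go back to the moderate interactions of Oelschl\"ager \cite{Oelschlager} and of Jourdain and M\'el\'eard \cite{JM}. More recent rates are due to Chen, Holzinger and Huo \cite{CHH}, who combine relative entropy with a regularized $L^2$ estimate, and to Song, Hao and Ye \cite{SHY}, who treat bounded density-dependent drifts. The particle system studied below, its assumptions, and the use of Girsanov's theorem followed by Gronwall's inequality all come from \cite{BM}. That paper, like the work of Jabin and Wang \cite{JW}, closes the entropy estimate with an exponential moment under the product law.

The only other treatment of the occupancy estimate that we know is in the sequel \cite{BMeq}, which concerns radial equilibria. There the error is split into overestimation and underestimation, and negative association of multinomial counts takes the place of Poissonization. One still has to bound the exponential moments of each cell by a power of its density and sum over the cells. Both steps are absent from our proof (see Table~\ref{tab:literature}).

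The ingredients that we combine are known. Conditional laws and entropy increments are the basis of Lacker's hierarchy \cite{Lacker}. Wang and Zhao \cite{WZ} center an empirical measure at averaged conditional laws for sequential systems with bounded kernels, and control the remainder by exponential moments. Conditioning on a block and applying the chain rule is the method behind information-theoretic de Finetti theorems \cite{GK,BGK}. The closeness of empirical and predictive distributions is studied in \cite{BCPR}. We estimate it with a second sample, following the symmetrization idea of Vapnik and Chervonenkis \cite{VC}. Absorbing an unbounded weight into entropy through exponential integrability is familiar from Bolley and Villani \cite{BV}.

\begin{table}[htbp]
\centering
\caption{Ways to bound the histogram error by relative entropy.}
\label{tab:literature}
\renewcommand{\arraystretch}{1.15}
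\footnotesize
\begin{tabularx}{\textwidth}{>{\raggedright\arraybackslash}p{0.22\textwidth}>{\raggedright\arraybackslash}p{0.27\textwidth}>{\raggedright\arraybackslash}X}
\toprule
Source & Treatment of dependence & Estimates required\\
\midrule
Original proof \cite{BM} & Poissonization and de-Poissonization & Poisson rate function bounds, one-cell exponential moments, Gaussian summation.\\
Radial sequel \cite{BMeq} & Monotone splitting and negative association & One-cell exponential moments for both signs of the error, Gaussian summation.\\
This note & Conditioning on half of the particles & One second moment, two standard entropy inequalities on $\R^d$.\\
\bottomrule
\end{tabularx}
\end{table}

\section{Model, Estimator, and Assumptions}

Fix $N\ge2$, $0<h\le1$, and $L\ge1$ arbitrary translates of the partition of $\R^d$ into half-open cubes of side $h$. Write $B_\ell(x)$ for the cell of the $\ell$-th grid that contains $x$, and $\|\cdot\|_2$ for the norm of $L^2(\R^d,\mathrm dx)$. The cell averages of a function $q$ and its squared bias are
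\[
 \Pi_\ell q(x)=h^{-d}\int_{B_\ell(x)}q(y)\dd y,
 \qquad
 \beta_h(q)=\frac1L\sum_{\ell=1}^L\|\Pi_\ell q-q\|_2^2 .
\]
Put $\cC(r)=\min\{r,R\}$. In a configuration $x=(x_1,\dots,x_N)$, particle $i$ uses the density estimate
\[
 \hR_i(x)=\frac1L\sum_{\ell=1}^L
 \cC\left(\frac{\#\{j\ne i:\ x_j\in B_\ell(x_i)\}}{(N-1)h^d}\right).
\]
The particles $X_t=(X_t^1,\dots,X_t^N)$ are driven by independent Brownian motions and solve
\begin{equation}\label{eq:particles}
 \dd X_t^i=b_i^N(X_t)\dd t+\sqrt2\dd W_t^i,
 \qquad b_i^N(x)=-\Xi(\hR_i(x))\nabla\Phi(x_i),
 \qquad X_0\sim p_0^{\otimes N}.
\end{equation}
The drift of \eqref{eq:limit} is denoted by $\bar b_t(x)=-\Xi(p_t(x))\nabla\Phi(x)$. Our hypotheses are taken from \cite{BM}.

\begin{assumption}\label{ass:coeff}
The function $\Xi$ maps $[0,\infty)$ into $[\kappa,K]\subset(0,\infty)$ and is $L_\Xi$-Lipschitz. Moreover, $\Phi\in C^1(\R^d)$ and $|\nabla\Phi|^2\le C_\Phi w$, where $w(x)=1+|x|^2$.
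\end{assumption}

\begin{assumption}\label{ass:density}
Equation \eqref{eq:limit} is well posed on $[0,T]$. For some constants $0<C_0<R$, $c_0,C_1,a_1>0$ and $m\ge0$, its densities satisfy, for all $0<t\le T$ and $x\in\R^d$,
\begin{align}
 p_t(x)&\le C_0e^{-c_0|x|^2},\label{eq:envelope}\\
 |\nabla p_t(x)|&\le C_1\max\{1,t^{-1/2}\}(1+|x|)^me^{-a_1|x|^2}.\label{eq:gradient}
\end{align}
\end{assumption}

\begin{remark}\label{rem:p0}
For $0\le f\in C_c(\R^d)$, let $t\downarrow0$ in $\E f(Y_t)\le C_0\int f(x)e^{-c_0|x|^2}\dd x$. This shows that $Y_0$ has a density $p_0$ that also obeys \eqref{eq:envelope}.
\end{remark}

\section{The Propagation-of-Chaos Theorem}

Write $P_t^N$ for the law of $X_t$ and $P_t^{N,k}$ for the law of $(X_t^1,\dots,X_t^k)$. Relative entropy is $\Ent(P\mid Q)=\int\log(\mathrm dP/\mathrm dQ)\dd P$ if $P\ll Q$, and $+\infty$ otherwise. We identify densities with their laws. The first step is the usual bound of entropy by the drift error.

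\begin{lemma}\label{lem:girsanov}
The system \eqref{eq:particles} has a weak solution, which is unique in law and exchangeable. The quantity
\[
 I(t)=\int_0^t\E\,|b_i^N(X_s)-\bar b_s(X_s^i)|^2\dd s,\qquad 0\le t\le T,
\]
is finite and independent of $i$, and $\Ent(P_t^N\mid p_t^{\otimes N})\le NI(t)/4$.
\end{lemma}

\begin{proof}
We use Girsanov's theorem in the following form \cite[Corollary~3.5.16, Propositions~5.3.6 and~5.3.10]{KS}. If $b$ is Borel and $|b(s,x)|\le C(1+|x|)$, then for any initial law the equation $\dd X_s=b(s,X_s)\dd s+\sqrt2\dd W_s$ has a weak solution, unique in law. Its path law on $[0,t]$ has density $\exp(\frac12\int_0^tb\cdot\mathrm dX_s-\frac14\int_0^t|b|^2\dd s)$ with respect to that of the driftless equation.

This applies to the drifts $b^N=(b_i^N)_{i\le N}$ and $(\bar b_s(x_i))_{i\le N}$ with initial law $p_0^{\otimes N}$. Call the two path laws $\mathbb P$ and $\mathbb Q$. By uniqueness, $\mathbb P$ is exchangeable and $\mathbb Q$ is the law of $N$ independent copies of $Y$. Gronwall's inequality, applied pathwise, bounds $\sup_{s\le T}|X_s|$ by a constant times $1+|X_0|+\sup_{s\le T}|W_s|$. This is square integrable by Remark~\ref{rem:p0}, so $I(T)<\infty$. Let $D_s=(b_i^N(X_s)-\bar b_s(X_s^i))_{i\le N}$. Dividing the two densities gives, under $\mathbb P$,
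\[
 \log\frac{\mathrm d\mathbb P}{\mathrm d\mathbb Q}
 =\frac1{\sqrt2}\int_0^tD_s\cdot\mathrm dW_s+\frac14\int_0^t|D_s|^2\dd s .
\]
The stochastic integral is centered because $I(T)<\infty$. Hence $\Ent(\mathbb P\mid\mathbb Q)=NI(t)/4$, and passing to the marginals at time $t$ cannot increase the entropy.
\end{proof}

\begin{theorem}[Belomestny and Morozova \cite{BM}]\label{thm:main}
Let Assumptions~\ref{ass:coeff} and~\ref{ass:density} hold, and put
\[
 \delta_{N,h}=h^2(1+|\log h|)+\frac1{Nh^d}.
\]
Then, for all $0\le t\le T$ and $1\le i,k\le N$,
\begin{align}
 \Ent(P_t^N\mid p_t^{\otimes N})&\le C_TN\delta_{N,h},\label{eq:full}\\
 \Ent(P_t^{N,k}\mid p_t^{\otimes k})&\le C_Tk\,\delta_{N,h},\label{eq:marginal}\\
 \|P_t^{N,k}-p_t^{\otimes k}\|_{\TV}&\le C_T\sqrt{k\,\delta_{N,h}},\label{eq:tv}\\
 \int_0^T\E\,|b_i^N(X_s)-\bar b_s(X_s^i)|^2\dd s&\le C_T\delta_{N,h}.\label{eq:drift}
\end{align}
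One may take $C_T=C(1+T)e^{CT}$, with $C$ depending only on $d,C_\Phi,L_\Xi,R,C_0,c_0,C_1,a_1,m$. In particular, $C_T$ does not depend on $N$, $h$, $L$ or the grids.
\end{theorem}

The statement in \cite{BM} has $h^{-d}+\log N$ in place of $h^{-d}$, so it follows from the one above. The two are in fact equivalent up to constants, since $Nh^2+h^{-d}\ge N^{d/(d+2)}$.

\begin{corollary}\label{cor:rate}
If $h\asymp(N\log N)^{-1/(d+2)}$, then \eqref{eq:full}--\eqref{eq:drift} hold with $\delta_{N,h}$ replaced by a constant multiple of $\rho_N=N^{-2/(d+2)}(\log N)^{d/(d+2)}$. Thus the entropy of the $k_N$-particle marginal tends to zero, uniformly on $[0,T]$, whenever $k_N\rho_N\to0$.
\end{corollary}

\paragraph{Proof Strategy.}
The histogram seen by a tagged particle lies between the histograms of two halves of the other particles, so we may treat one half and condition on it. Its histogram is then a fixed function, and the tagged particle has a density $\mu$. On average, $\Ent(\mu\mid p_t)$ is at most twice the entropy per particle. At the cost of this entropy we integrate the error against $p_t$ instead of $\mu$, and the Gaussian envelope absorbs the weight $w$. What remains is an unweighted $L^2$ error, which we split along
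\[
 \text{histogram}\ \longrightarrow\ \Pi_\ell\mu\ \longrightarrow\ \Pi_\ell p_t\ \longrightarrow\ p_t .
\]
The first difference has mean square of order $(Nh^d)^{-1}$ under any exchangeable law. After clipping, the second is controlled by the Hellinger distance, and hence by $\Ent(\mu\mid p_t)$ again. The third is the bias, which the next lemma bounds. Appendix~\ref{app:static} contains the fixed-time estimate, and Appendix~\ref{app:proofs} the remaining proofs.

\begin{lemma}\label{lem:bias}
Under Assumption~\ref{ass:density}, $\int_0^T\beta_h(p_t)\dd t\le C(1+T)h^2(1+|\log h|)$, where $C$ depends only on $d,C_0,C_1,a_1,m$.
\end{lemma}

\section{A Refinement and Ornstein--Uhlenbeck Models}

This section is not needed for Theorem~\ref{thm:main}. The argument of \cite{BM} measures the bias in a weighted supremum norm. Ours needs only its $L^2$ norm in space and time, which the energy inequality for the Fokker--Planck equation already controls.

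\begin{proposition}\label{prop:nolog}
Theorem~\ref{thm:main} remains true without the gradient bound \eqref{eq:gradient}, and with $\delta_{N,h}$ replaced by $h^2+(Nh^d)^{-1}$. The constant $C$ then depends only on $d,C_\Phi,K,L_\Xi,R,C_0,c_0$. In particular, $h=N^{-1/(d+2)}$ gives
\[
 \sup_{t\le T}\|P_t^{N,k}-p_t^{\otimes k}\|_{\TV}\le C_T\sqrt{2k}\,N^{-1/(d+2)} .
\]
\end{proposition}

For example, let $\Phi(x)=1+|x|^2$, $K\le2\kappa$, and $p_0(x)\le C_pe^{-b_0|x|^2}$ with $b_0>\Xi(0)$. As recorded in \cite[Section~5]{BM}, well-posedness and \eqref{eq:envelope} then follow from \cite{BMou}. The rate without logarithms therefore applies to this density-dependent Ornstein--Uhlenbeck model once $R>C_0$.

\section{Conclusion}

For the clipped histogram system, a Gronwall coefficient independent of the bandwidth follows from exchangeability, clipping and the Gaussian envelope. One conditional density both decouples the tagged particle and centers the histogram, so the distribution of the cell counts never has to be examined. The result concerns finite time horizons, and we make no claim that its dependence on $k$ or $N$ is optimal.

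\appendix

\section{Weighted Histogram Error under an Exchangeable Law}\label{app:static}

Throughout this appendix, $p$ is a probability density with $p(x)\le C_0e^{-c_0|x|^2}$ and $C_0<R$. The vector $Z=(Z_1,\dots,Z_N)$ in $(\R^d)^N$ is exchangeable, and $H=\Ent(\mathcal L(Z)\mid p^{\otimes N})$ is finite. Integrals without a differential are taken with respect to Lebesgue measure.

\begin{theorem}\label{thm:static}
There is a constant $C_*$, depending only on $C_0,c_0,R$, such that
\[
 \E\Bigl[w(Z_N)\,\bigl|\hR_N(Z)-p(Z_N)\bigr|^2\Bigr]
 \le C_*\left(\frac HN+\frac1{Nh^d}+\beta_h(p)\right).
\]
\end{theorem}

We use the chain rule, convexity and the data-processing inequality for relative entropy \cite{PW}. We also use two standard bounds, valid for a probability density $q$ and a Borel function $f\ge0$:
\begin{equation}\label{eq:entropy}
 \int fq\le\Ent(q\mid p)+\int(e^f-1)p,
 \qquad
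 \|\sqrt q-\sqrt p\|_2^2\le\Ent(q\mid p).
\end{equation}
They follow by integrating Young's inequality $sq\le q\log(q/p)-q+pe^s$ with $s=f$ and $s=\frac12\log(q/p)$, respectively. The next lemma is standard as well.

\begin{lemma}\label{lem:chain}
For $0\le n<N$, let $\mu_n$ be the conditional density of $Z_N$ given $\cF_n=\sigma(Z_1,\dots,Z_n)$. Then $\mu_n$ is also the conditional density of every $Z_j$ with $j>n$, and, for $1\le k\le N$,
\[
 \E\Ent(\mu_n\mid p)\le\frac H{N-n},
 \qquad
 \Ent\bigl(\mathcal L(Z_1,\dots,Z_k)\mid p^{\otimes k}\bigr)\le\frac kNH .
\]
\end{lemma}

\begin{proof}
The densities exist because $H<\infty$, and the first claim follows from exchangeability. Put $e_n=\E\Ent(\mu_n\mid p)\ge0$. By the chain rule, the entropy of the first $k$ coordinates equals $e_0+\dots+e_{k-1}$. In particular, $H=e_0+\dots+e_{N-1}$. Since $\mu_{n-1}=\E[\mu_n\mid\cF_{n-1}]$, convexity gives $e_{n-1}\le e_n$. Both bounds follow from this monotonicity.
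\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:static}]
By convexity of the square, it is enough to treat one grid, and we drop the index $\ell$. Put $\varphi_y=h^{-d}\mathbf 1_{B(y)}$, so that $\|\varphi_y\|_2^2=h^{-d}$ and $\int\varphi_y(x)q(y)\dd y=\Pi q(x)$. The histogram of a set $A$ of indices is $|A|^{-1}\sum_{j\in A}\varphi_{Z_j}$. Thus $\hR_N(Z)$ is the clipped histogram of $\{1,\dots,N-1\}$, evaluated at $Z_N$.

\smallskip
\emph{Step 1: reduction to half of the particles.}
Split $\{1,\dots,N-1\}$ into blocks of sizes $\lfloor N/2\rfloor$ and $\lfloor(N-1)/2\rfloor$, discarding the empty block when $N=2$. Each remaining size lies in $[N/4,N/2]$. At every point, the histogram of $\{1,\dots,N-1\}$ lies between the block histograms, and clipping preserves this order. The squared error of $\hR_N(Z)$ is therefore at most the sum of the squared errors of the clipped block histograms. By exchangeability, it suffices to bound $\E[w(Z_N)g(Z_N)]$, where
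\[
 g=|\cC(\widehat p)-p|^2,\qquad
 \widehat p=\frac1n\sum_{j=1}^n\varphi_{Z_j},\qquad
 \frac N4\le n\le\frac N2 .
\]
The function $g$ is determined by $Z_1,\dots,Z_n$, and $0\le g\le R^2$. With $\mu=\mu_n$, Lemma~\ref{lem:chain} gives
\begin{equation}\label{eq:conditioning}
 \E[w(Z_N)g(Z_N)]=\E\int wg\,\mu,
 \qquad
 \E\Ent(\mu\mid p)\le\frac{2H}N .
\end{equation}

\emph{Step 2: removal of the weight.}
Let $\alpha=c_0/(2R^2)$ and $M=C_0e^{c_0}/c_0$. Then $\alpha wg\le c_0w/2$. Since $e^s-1\le se^s$ and $p\le C_0e^{c_0}e^{-c_0w}$,
\[
 (e^{\alpha wg}-1)p\le\alpha g\,C_0e^{c_0}we^{-c_0w/2}\le\alpha Mg .
\]
The first inequality in \eqref{eq:entropy}, with $q=\mu$ and $f=\alpha wg$, now yields
\begin{equation}\label{eq:unweight}
 \int wg\,\mu\le\alpha^{-1}\Ent(\mu\mid p)+M\|\cC(\widehat p)-p\|_2^2 .
\end{equation}

\emph{Step 3: the $L^2$ error.}
The map $\cC$ is $1$-Lipschitz and $\cC(\Pi p)=\Pi p$, so
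\begin{equation}\label{eq:split}
 \|\cC(\widehat p)-p\|_2^2
 \le3\|\widehat p-\Pi\mu\|_2^2+3\|\cC(\Pi\mu)-\cC(\Pi p)\|_2^2+3\beta_h(p).
\end{equation}
For the first term, recall that $2n\le N$ and put $\xi_j=\varphi_{Z_j}-\varphi_{Z_{n+j}}$ for $1\le j\le n$. Each $Z_{n+j}$ has conditional density $\mu$, so $\widehat p-\Pi\mu=\E[n^{-1}\sum_j\xi_j\mid\cF_n]$. Exchanging $Z_j$ and $Z_{n+j}$ changes the sign of $\xi_j$ and fixes every other $\xi_i$. Hence $\E\int\xi_i\xi_j=0$ for $i\ne j$. Also $\|\xi_j\|_2^2\le2h^{-d}$, and Jensen's inequality gives
\begin{equation}\label{eq:variance}
 \E\|\widehat p-\Pi\mu\|_2^2
 \le\E\Bigl\|\frac1n\sum_{j=1}^n\xi_j\Bigr\|_2^2
 \le\frac2{nh^d}\le\frac8{Nh^d}.
\end{equation}
For the second term, note that $u\mapsto\cC(u^2)$ is $2\sqrt R$-Lipschitz on $[0,\infty)$. The second inequality in \eqref{eq:entropy}, applied to the densities $\Pi\mu$ and $\Pi p$, and data processing for the Markov operator $\Pi$ give
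\begin{equation}\label{eq:hellinger}
 \|\cC(\Pi\mu)-\cC(\Pi p)\|_2^2
 \le4R\,\bigl\|\sqrt{\Pi\mu}-\sqrt{\Pi p}\bigr\|_2^2
 \le4R\Ent(\Pi\mu\mid\Pi p)\le4R\Ent(\mu\mid p).
\end{equation}
Combining \eqref{eq:conditioning}--\eqref{eq:hellinger}, we obtain
\[
 \E[w(Z_N)g(Z_N)]
 \le(\alpha^{-1}+12RM)\frac{2H}N+\frac{24M}{Nh^d}+3M\beta_h(p).\qedhere
\]
\end{proof}

\begin{remark}
The exponential occupancy estimate of \cite[Appendix~A]{BM} is not needed here, but it can be recovered. Taking $g=|\cC(\widehat p)-\Pi p|^2$ in the proof removes the bias term. Hence the symmetric function $S(x)=\sum_iw(x_i)|\hR_i(x)-L^{-1}\sum_\ell\Pi_\ell p(x_i)|^2$ satisfies $\E S(Z)\le C_*(H+h^{-d})$. Let $\theta=\min\{\alpha,1/C_*\}$, and let $Z$ have density proportional to $e^{\theta S}p^{\otimes N}$. This law is exchangeable. It is well defined and has finite entropy because $\theta S\le\frac{c_0}2\sum_iw(x_i)$. Therefore $\log\int e^{\theta S}p^{\otimes N}=\theta\,\E S(Z)-H\le h^{-d}$, which gives that estimate since $\Xi$ is Lipschitz.
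\end{remark}

\section{Proofs of the Results in the Main Text}\label{app:proofs}

\begin{proof}[Proof of Lemma~\ref{lem:bias}]
Each $\Pi_\ell$ is an orthogonal projection in $L^2$. On a cell $B$ of the $\ell$-th grid, Poincar\'e's inequality gives $\int_B|q-\Pi_\ell q|^2\le h^2\int_B|\nabla q|^2$. Consequently,
\begin{equation}\label{eq:poincare}
 \beta_h(q)\le\|q\|_2^2,\qquad \beta_h(q)\le h^2\|\nabla q\|_2^2 .
\end{equation}
By Assumption~\ref{ass:density}, $\|p_t\|_2^2\le C_0$ and $\|\nabla p_t\|_2^2\le C(1+t^{-1})$. Using the first bound for $t\le h^2$ and the second for $t>h^2$, we get
\[
 \int_0^T\beta_h(p_t)\dd t\le C_0h^2+Ch^2\bigl(T+\log_+(T/h^2)\bigr).
\]
The claim follows, since $\log_+(T/h^2)\le T+2|\log h|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:rate}]
By Assumption~\ref{ass:coeff},
\[
 |b_N^N(x)-\bar b_s(x_N)|^2\le L_\Xi^2C_\Phi\,w(x_N)\,|\hR_N(x)-p_s(x_N)|^2 .
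\]
By Lemma~\ref{lem:girsanov}, Theorem~\ref{thm:static} applies to $Z=X_s$ and $p=p_s$, with $H/N\le I(s)/4$. Setting $C'=L_\Xi^2C_\Phi C_*$, we find
\[
 I(t)\le C'\int_0^t\Bigl(I(s)+\frac1{Nh^d}+\beta_h(p_s)\Bigr)\dd s .
\]
Since $I$ is bounded on $[0,T]$, Gronwall's inequality yields
\begin{equation}\label{eq:master}
 I(T)\le C'e^{C'T}\Bigl(\frac T{Nh^d}+\int_0^T\beta_h(p_s)\dd s\Bigr).
\end{equation}
Together with Lemma~\ref{lem:bias}, this proves \eqref{eq:drift}. Now \eqref{eq:full} follows from Lemma~\ref{lem:girsanov}, \eqref{eq:marginal} from Lemma~\ref{lem:chain}, and \eqref{eq:tv} from Pinsker's inequality. For the bandwidth in Corollary~\ref{cor:rate}, both terms of $\delta_{N,h}$ are $O(\rho_N)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:nolog}]
The gradient bound was used only in Lemma~\ref{lem:bias}. By \eqref{eq:master}, it is enough to show that $\int_0^T\beta_h(p_t)\dd t\le C(1+T)h^2$. Assumption~\ref{ass:coeff} and \eqref{eq:envelope} give
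\[
 \|p_t\bar b_t\|_2^2\le C_2:=K^2C_\Phi C_0^2\int w(x)e^{-2c_0|x|^2}\dd x .
\]
Let $\gamma_\varepsilon$ be the centered Gaussian density with covariance $\varepsilon I_d$, and put $u_t=\gamma_\varepsilon*p_t$ and $F_t=\gamma_\varepsilon*(p_t\bar b_t)$. Taking expectations in It\^o's formula for $\gamma_\varepsilon(x-Y_t)$ gives $u_t=u_0+\int_0^t(\Delta u_s-\nabla\cdot F_s)\dd s$. For fixed $\varepsilon$, the functions $u_s$, $F_s$ and each of their spatial derivatives are bounded in $L^2$, uniformly in $s$. Thus $t\mapsto u_t$ is Lipschitz in $L^2$, and for almost every $t$,
\[
 \frac{\mathrm d}{\mathrm dt}\|u_t\|_2^2
 =-2\|\nabla u_t\|_2^2+2\int\nabla u_t\cdot F_t
 \le-\|\nabla u_t\|_2^2+C_2 .
\]
By Remark~\ref{rem:p0}, $\|u_0\|_2^2\le C_0$. Integrating in time and applying \eqref{eq:poincare}, we obtain $\int_0^T\beta_h(u_t)\dd t\le h^2(C_0+C_2T)$. As $\varepsilon\to0$, we have $u_t\to p_t$ in $L^2$ for each $t$, and Fatou's lemma completes the proof.
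\end{proof}

\end{document}
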